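\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{Real Eigenvalues of the Wangerin Problem\\ for Darboux's Differential Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Volkmer proved that the eigenvalues of the generalized Lam\'e--Wangerin problem are real for every real exponent, and he compared them with Floquet eigenvalues. The same problem is treated here for Darboux's equation, which has four real exponents. We give an explicit condition on the exponents that is necessary and sufficient for all eigenvalues to be real for every modulus. No real exponents are excluded. Comparison theorems for eigenvalues and a count of zeros follow.
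\end{abstract}

\section{Introduction}

Darboux's equation, the elliptic form of Heun's equation, is
\begin{gather}\label{darboux}
w''+(h-V(u))w=0,\\
V=\frac{\nu_0(\nu_0+1)}{\sn^2u}+\nu_1(\nu_1+1)\frac{\dn^2u}{\cn^2u}
+\nu_2(\nu_2+1)\frac{k^2\cn^2u}{\dn^2u}+\nu_3(\nu_3+1)k^2\sn^2u.\nonumber
\end{gather}
The modulus is $k\in(0,1)$ and the $\nu_j$ are real. The points $0$, $K$, $K+{\rm i}K'$, ${\rm i}K'$ are regular singularities with exponents $\nu_j+1$, $-\nu_j$, $j=0,1,2,3$. We call $h\in\C$ an \emph{eigenvalue} if \eqref{darboux} has a nontrivial solution on $(0,K)$ for which $u^{-\nu_0-1}w(u)$ and $u^{-\nu_1-1}w(K-u)$ extend to even analytic functions at $u=0$.

For $\nu_0,\nu_1>-\frac32$ this is a self-adjoint problem in $L^2(0,K)$; see Ruijsenaars \cite{R}. Outside this range the eigenfunctions are in general not square integrable. The choices $(\nu,-1,0,0)$ and $(\nu,0,0,0)$ of the exponents give the two generalized Lam\'e--Wangerin problems of Volkmer \cite{V}. He found a symmetric recursion showing that their eigenvalues are real for all $\nu\in\R$ \cite[Theorem~3.1]{V}, and he based his comparison theorems \cite[Theorems~5.2--5.4]{V} on this fact. Other known reality results concern Heun polynomials or integer exponents. Eremenko, Gabrielov and Tarasov \cite{EGT} estimated the number of real eigenvalues for a class of Heun polynomials. Chen, Kuo, Lin and Takemura \cite{CKLT} gave sufficient conditions for the eigenvalues of Heun polynomials to be real. For integers $\nu_j$, Chen, Fu and Lin \cite{CFL} determined when the associated complex Hill operator has real spectrum.

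In this paper we find exactly how far Volkmer's reality theorem extends. Put
\begin{equation}\label{s}
s=\tfrac12(\nu_0+\nu_3+2,\ \nu_0-\nu_3+1,\ \nu_1+\nu_2+2,\ \nu_1-\nu_2+1).
\end{equation}
Let $t_1\le t_2\le t_3\le t_4$ be the components of $s$ in increasing order, and write $t_{ij}=t_i+t_j$, $s_{ij}=s_i+s_j$. Consider two conditions.
\begin{enumerate}
\item[(I)] Each of the open intervals $(t_{13},t_{14})$ and $(t_{23},t_{24})$ contains a nonpositive integer.
\item[(II)] $t_{34}<0$, and the three numbers
\[
\sin\pi t_{12}\,\sin\pi t_{34},\qquad \sin\pi t_{13}\,\sin\pi t_{24},\qquad \sin\pi t_{14}\,\sin\pi t_{23}
\]
are all positive or all negative.
\end{enumerate}
Our main result, Theorem~\ref{main}, states that \emph{all eigenvalues are real for every $k\in(0,1)$ if and only if neither {\rm(I)} nor {\rm(II)} holds}.

The Sturm--Liouville range is part of the region $t_{23}>0$, where both conditions fail. Each Lam\'e--Wangerin problem with $2\nu\notin\Z$ has a full neighborhood in $\R^4$ in which they fail. On the other hand, (I) holds for the exponents $(\nu,-1,0,-\frac12)$ with $-\frac52<\nu<-\frac32$, so reality can be lost immediately outside the Sturm--Liouville range.

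In Section~\ref{M} we represent the problem by a tridiagonal matrix, and in Section~\ref{S} we attach three signs to each real eigenvalue. In Section~\ref{R} these signs and an indefinite inner product are used to show that eigenvalues cannot leave the real axis unless (I) or (II) holds. In Sections~\ref{L} and~\ref{N} we prove the converse by comparing the signs at $k=0$ and as $k\to1$. Section~\ref{P} deals with the exceptional exponents for which the matrix splits. Section~\ref{C} contains the comparison theorems.

The criterion and its proof are new to my knowledge, but several tools are not. The resolvent estimate, the continuation in $k$ and the arguments of Section~\ref{C} are adapted from \cite{V}. The invariance of the spectrum under permutations of $s$ was discovered by Ruijsenaars \cite{R} in a part of the self-adjoint range. That eigenvalues of equal type cannot leave the real axis when they meet is M.G.~Krein's principle (see \cite{GLR}), and indefinite forms were applied to Heun polynomials in \cite{EGT}. Formulas for the hypergeometric function $F$ are taken from \cite[Chapter~15]{DLMF}.

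\section{A tridiagonal matrix}\label{M}

Let $T=s_1+s_2+s_3+s_4=\nu_0+\nu_1+3$. We substitute
\begin{equation}\label{sub}
w=\sn^{\nu_0+1}u\,\cn^{\nu_1+1}u\,\dn^{\nu_2+1}u\;y(x),\qquad x=\sn^2u.
\end{equation}
With $\theta=x\,{\rm d}/{\rm d}x$, equation \eqref{darboux} becomes Heun's equation $4\cH y=hy$, where
\begin{gather*}
\cH=-x^{-1}\theta(\theta-1+s_{12})+d(\theta)-k^2x(\theta+s_{13})(\theta+s_{23}),\\
d(n)=\big(n+\tfrac12(T-1)\big)^2+k^2\big(n+\tfrac12T-s_4\big)^2 .
\end{gather*}
The boundary conditions say that $y$ is analytic on $[0,1]$, and hence in $|x|<k^{-2}$. By the multiplicity of $h$ we mean the dimension of the root space of $4\cH$ among such functions. On the coefficients of $y=\sum_{n\ge0}v_n(kx)^n$, the operator $\cH$ acts as the tridiagonal matrix $A$ with
\begin{gather*}
A_{nn}=d(n),\qquad A_{n-1,n}=-kn(n-1+s_{12}),\\
A_{n,n-1}=-k(n-1+s_{13})(n-1+s_{23}).
\end{gather*}
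Thus $A_{n-1,n}A_{n,n-1}=k^2e_n$, where
\[
e_n=n(n-1+s_{12})(n-1+s_{13})(n-1+s_{23}).
\]
Let $J=J(s,k)$ be the tridiagonal matrix with
\[
J_{nn}=d(n),\qquad J_{n-1,n}=-k|e_n|^{1/2},\qquad J_{n,n-1}=-k\sgn(e_n)|e_n|^{1/2}.
\]
Both matrices act in $\ell^2(\N_0)$ on the domain $\sum n^4|v_n|^2<\infty$.

\begin{Lemma}\label{matrix}
\begin{enumerate}
\item[$(a)$] $J$ has a compact resolvent that is norm continuous in $(s,k)\in\R^4\times[0,1)$. For bounded $s$ its spectrum lies in a half-strip $\Re\lambda\ge-C$, $|\Im\lambda|\le C$ with $C$ independent of $k$.
\item[$(b)$] For $k\in(0,1)$ the eigenvalues of our problem are those of $4J$, with the same multiplicities. They are invariant under permutations of $s$.
\item[$(c)$] If $s_{12}=-m$, $m\in\N_0$, they consist of the eigenvalues of the leading $(m+1)\times(m+1)$ block of $4A$ and the eigenvalues belonging to $(s_1+m+1,s_2+m+1,s_3,s_4)$.
\end{enumerate}
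\end{Lemma}

\begin{proof}
(a) Write $J=D+B$ with $D$ diagonal. The entries of $D$ are asymptotic to $(1+k^2)n^2$ and those of the two diagonals of $B$ to $-kn^2$. Since $2k<1+k^2$, we have $\|B(D+\lambda)^{-1}\|<1$ for large $\lambda>0$, locally uniformly in $(s,k)$. The Neumann series gives the first assertion. The antisymmetric part of $J$ has finitely many nonzero entries, which bounds $\Im\lambda$. Next,
\[
\Re\langle Jv,v\rangle\ge\sum\big(d(n)-k|e_n|^{1/2}-k|e_{n+1}|^{1/2}\big)|v_n|^2 .
\]
With $f(n)=2(n+\frac12(T-1))(n+\frac12T-s_4)$ we have $d(n)\ge kf(n)$ and $|e_n|^{1/2}+|e_{n+1}|^{1/2}=f(n)+O(1)$. This bounds $\Re\lambda$ from below.

(b) In the same way $A$ has a compact resolvent. Perron's theorem \cite{P} says that a solution of a linear recursion with convergent coefficients either vanishes eventually, or $\limsup|v_n|^{1/n}$ is the modulus of a characteristic root. For powers of $A-\lambda$ and $J-\lambda$ these roots are $k$ and $1/k$. Hence root vectors satisfy $\limsup|v_n|^{1/n}\le k$, and those of $A$ correspond exactly to the root functions of $\cH$.

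At the indices with $e_n=0$ both matrices split into block triangular form. Corresponding diagonal blocks are similar by diagonal matrices. For the infinite block, consecutive entries of the diagonal matrix have ratios tending to $1$, so the similarity preserves root vectors. Thus $A$ and $J$ have the same eigenvalues and multiplicities.

The matrix $J$ is symmetric in $s_1,s_2,s_3$. Exchanging $s_3$ and $s_4$ replaces $\nu_2$ by $-\nu_2-1$, which does not change the problem. This proves the invariance.

(c) Here $e_{m+1}=0$, and replacing $n$ by $n+m+1$ in $d(n)$ and $e_n$ has the same effect as the stated change of $s$.
\end{proof}

For $k=0$ we define the eigenvalues as those of $4J$. We number the eigenvalues $h_0,h_1,\dots$ by increasing real part, according to multiplicity. By Lemma~\ref{matrix}(a) they vary continuously with $(s,k)$, and none enters a left half-plane from infinity.

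\section{Signs of eigenfunctions}\label{S}

Suppose that $s_{12},s_{34}\notin-\N_0$. The solutions satisfying the boundary condition at $0$, respectively at $K$, are then the multiples of
\[
w_0\sim\frac{u^{\nu_0+1}}{\Gamma(s_{12})},\qquad w_1\sim\frac{(K-u)^{\nu_1+1}}{\Gamma(s_{34})}.
\]
These are entire in $h$ and continuous in $s$ and $k\in[0,1)$. The eigenvalues are the zeros of their Wronskian. The order of a zero $\tilde h$ equals its multiplicity, because a Jordan chain of length $\ell$ is the same as a solution modulo $(h-\tilde h)^\ell$ satisfying both boundary conditions. At a real eigenvalue,
\[
w_0=\kappa w_1,\qquad \kappa\in\R\setminus\{0\}.
\]

The reflection $u\mapsto K-u$ exchanges $(s_1,s_2)$ with $(s_3,s_4)$ and inverts $\kappa$. So $\sgn\kappa$ depends only on how $t_1,\dots,t_4$ are split into the pairs $\{s_1,s_2\}$, $\{s_3,s_4\}$. We denote this sign by $\chi_1,\chi_2,\chi_3$ for the splittings $12|34$, $13|24$, $14|23$. By Lemma~\ref{matrix}(b), all three signs belong to the same eigenvalues. The sign $\chi_j$ is defined if neither sum of the $j$th splitting lies in $-\N_0$, and \emph{it is constant along every continuous family of real eigenvalues}. We write $\chi_j(N)$ for its value at $h_N$.

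We call $t$ \emph{regular} if no $t_{il}$ with $i\ne l$ lies in $-\N_0$. Put
\[
p_{il}=\#\{n\in\N_0\colon t_{il}+n<0\},\qquad q_1=p_{13}-p_{14},\qquad q_2=p_{23}-p_{24}.
\]
Let $I_j$ be the closed interval of integers whose end points are the two numbers $p_{il}$ of the $j$th splitting, and let $N_j$ be its length:
\[
N_1=p_{12}-p_{34},\qquad N_2=p_{13}-p_{24},\qquad N_3=|p_{14}-p_{23}|.
\]
Then $N_1\ge N_2\ge N_3$. For regular $t$,
\begin{equation}\label{conds}
\begin{gathered}
{\rm(I)}\iff q_1\ge1\text{ and }q_2\ge1,\\
{\rm(II)}\iff p_{34}\ge1\text{ and }N_1\equiv N_2\equiv N_3\pmod 2 .
\end{gathered}
\end{equation}
Moreover, for regular $t$,
\begin{equation}\label{qsum}
\text{if $t_{23}<0$ and (I) fails, then $q_1+q_2\le1$.}
\end{equation}
Indeed, if one $q_i$ exceeds $1$, then both intervals in (I) have length greater than $1$ and a negative left end point.

At $k=0$ the eigenvalues are $(2n+T-1)^2$. List $\N_0$ as $n_0,n_1,\dots$ by increasing distance from $\frac12(1-T)$, taking the smaller number first in a tie. Then $h_N=(2n_N+T-1)^2$.

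\begin{Lemma}\label{zero}
If $\chi_j$ is defined, then $I_j=\{n_0,\dots,n_{N_j}\}$ and, at $k=0$,
\[
\chi_j(N)=(-1)^{\max I_j+\dist(n_N,I_j)}.
\]
In particular, $\chi_j(N)=(-1)^{\max I_j}$ for $N\le N_j$, and $\chi_j(N_j+1)$ has the opposite sign.
\end{Lemma}

\begin{proof}
Arrange $s$ according to the splitting, with $s_{12}\le s_{34}$. If $s_{12}\ge1$, then $I_j=\{0\}=\{n_0\}$. Otherwise $I_j=\N_0\cap(-s_{34},1-s_{12})$, and this interval is centered at $\frac12(1-T)$. This proves the first claim.

At $k=0$ we have $y=F(-n,n+T-1;s_{12};x)$ and $y(1)=(-1)^n(s_{34})_n/(s_{12})_n$. Hence $\kappa=(-1)^n\Gamma(s_{34}+n)/\Gamma(s_{12}+n)$. Now use $\sgn\Gamma(t_{il}+n)=(-1)^{(p_{il}-n)_+}$, where $x_+=\max(x,0)$.
\end{proof}

The sets $\{n_0,\dots,n_N\}$ are intervals. They grow alternately on the two sides until they reach $0$, and afterwards to the right. Lemma~\ref{zero} therefore gives two rules for $N\ge1$ at $k=0$.
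\begin{enumerate}
\item[(A)] If $0\notin\{n_0,\dots,n_{N-2}\}$, then $n_{N-1}$ and $n_N$ are the two ends of $\{n_0,\dots,n_N\}$, and $\chi_j(N-1)\chi_j(N)=(-1)^{(N-N_j)_+}$.
\item[(B)] Otherwise $n_{N-1}=N-1$, $n_N=N$, and $\chi_j(N-1)=\chi_j(N)$ if and only if $N\le N_j$.
\end{enumerate}

\section{Real eigenvalues}\label{R}

Let $t$ be regular and take $s=(t_2,t_3,t_4,t_1)$. Then $J$ is self-adjoint with respect to the nondegenerate form
\begin{gather*}
[v,v']=\sum\tau(n)v_n\overline{v_n'},\\
\tau(n)=\sgn(e_1\cdots e_n)=(-1)^{\min(n,p_{23})+\min(n,p_{24})+\min(n,p_{34})}.
\end{gather*}
So is the spectral projection of a real eigenvalue, and therefore the form is nondegenerate on its root space. For a simple real eigenvalue with eigenvector $v$, the sign of $[v,v]$ is called its \emph{type}.

\begin{Lemma}\label{comb}
Let $t$ be regular and satisfy neither {\rm(I)} nor {\rm(II)}. If $\chi_j(N-1)=\chi_j(N)$ at $k=0$ for $j=1,2,3$, then $\tau(n_{N-1})=\tau(n_N)$.
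\end{Lemma}

\begin{proof}
If $t_{23}>0$, then $\tau=1$. Let $t_{23}<0$. One of $q_1,q_2$ vanishes, which implies $p_{23}\le p_{14}$. Thus $p_{34},p_{24},p_{23}$ are the left ends of $I_1,I_2,I_3$, and $N_2-N_3=q_1+q_2\le1$ by \eqref{qsum}.

By (A) and (B), the numbers $L_j=\frac12(N-N_j)_+$ are integers, and they vanish in case (B). If $L_j=0$, both $n_{N-1}$ and $n_N$ lie in $I_j$. Otherwise the smaller of them lies $L_j$ steps to the left of $I_j$ and the larger lies to its right. Hence
\[
\tau(n_{N-1})\tau(n_N)=(-1)^{L_1+L_2+L_3}.
\]
If $N_2=N_3+1$, then $L_2$ and $L_3$ can both be integers only if $N\le N_3$, and all $L_j$ vanish. If $N_2=N_3$, then $L_2=L_3$. In this case $L_1>0$ would give $p_{34}\ge1$ and $N_1\equiv N\equiv N_2\pmod2$, which is (II). So $L_1=0$.
\end{proof}

\begin{Theorem}\label{suff}
If neither {\rm(I)} nor {\rm(II)} holds, then all eigenvalues are real for every $k\in(0,1)$. If in addition $t$ is regular, they are simple.
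\end{Theorem}

\begin{proof}
First let $t$ be regular. Adding a small constant to all $t_i$, we obtain $t'$ with $T'\notin\Z$ and the same numbers $p_{il}$. Follow the path from $(t',0)$ to $(t',k)$ and then to $(t,k)$. At its start all eigenvalues are real and simple, and $h_N$ has type $\tau(n_N)$. All eigenspaces along the path are one-dimensional, because no $e_n$ vanishes.

If $Jv=\lambda v$ and $\|v\|=1$, then $v_n=O(1/\lambda)$ for each fixed $n$. Since $\tau(n)$ is eventually constant, $[v,v]\ne0$ for large $|\lambda|$, uniformly on the path. Such an eigenvalue is real and simple. Consequently the property that all eigenvalues are real and simple is open along the path.

Suppose that there is a first point at which it fails. There the eigenvalues are still real, and several consecutive ones have merged. By continuity these have the same three signs. Signs and types have been constant so far, so Lemma~\ref{comb} shows that they have the same type. The form is therefore definite on the span of their eigenvectors, and semidefinite on its limit, the root space of the multiple eigenvalue. Being nondegenerate there, it is definite. Then $J$ is diagonalizable on the root space, although the eigenspace is one-dimensional. This contradiction settles the regular case.

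For the general case it suffices, by continuity of the spectrum, to approximate $s$ by regular points satisfying neither condition. Suppose instead that every regular point of a ball $U$ around $s$ satisfies (I) or (II). We have $q_1+q_2\ge2$ at regular points with (I). At regular points with only (II), $q_1+q_2$ is even, and so it vanishes by \eqref{qsum}. Crossing one hyperplane $s_{il}=-n$ at a generic point changes $q_1+q_2$ by at most $1$. Hence either all regular points of $U$ satisfy (II), or all satisfy (I).

In the first case no such hyperplane meets $U$, because crossing it would change the sign of exactly one product in (II). Then $s$ itself satisfies (II), contrary to assumption. In the second case choose $i\in\{1,2\}$ such that $(t_{i3},t_{i4})$ misses $-\N_0$. Move $t_3,t_4$ slightly towards each other or, if they are equal, increase both slightly. Now $[t_{i3},t_{i4}]$ misses $-\N_0$, so (I) fails on a nonempty open subset of $U$. This is again a contradiction.
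\end{proof}

\section{The limit $k\to1$}\label{L}

We write
\[
h=h_*-4\rho^2,\qquad h_*=\sum_{j=0}^3\nu_j(\nu_j+1)=1+2\sum_{i=1}^4t_i(t_i-1).
\]
As $k\to1$ we have $K\to\infty$, $K'\to\frac\pi2$, and \eqref{darboux} tends, locally uniformly in $\Re u>0$, to
\begin{equation}\label{limeq}
w''=\left(4\rho^2+\frac{\nu_0(\nu_0+1)}{\sinh^2u}-\frac{\nu_3(\nu_3+1)}{\cosh^2u}\right)w .
\end{equation}
With $z=\cosh^{-2}u$, the solution $w_0$ tends to
\begin{equation}\label{limw}
\frac{z^\rho\tanh^{\nu_0+1}u}{\Gamma(s_{12})}\,F(s_1+\rho,s_2+\rho;s_{12};1-z).
\end{equation}
For $2\rho\notin\Z$ this equals $G_0(\rho)\Psi_++G_0(-\rho)\Psi_-$, where
\begin{gather*}
\Psi_\pm=(z/4)^{\mp\rho}\tanh^{\nu_0+1}u\;F(s_1\mp\rho,s_2\mp\rho;1\mp2\rho;z)\sim{\rm e}^{\pm2\rho u},\\
G_0(\rho)=\frac{4^{-\rho}\,\Gamma(2\rho)}{\Gamma(s_1+\rho)\Gamma(s_2+\rho)}.
\end{gather*}
Define $G_1$ in the same way with $s_3,s_4$.

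A \emph{level} is a pair $(i,n)$ with $n\in\N_0$ and $t_i+n<0$. Its \emph{value} is $-(t_i+n)$. The values are the zeros of $G_0G_1$ in $\Re\rho>0$, counted with multiplicity. We number the levels $0,1,\dots$ by decreasing value, and by increasing $i$ in a tie. A level is \emph{isolated} if no other level has the same value. If $(i,n)$ is the $N$th level and $l$ is the partner of $i$ in the $j$th splitting, put
\begin{equation}\label{hat}
\hat\chi_j(N)=(-1)^{\max(n,p_{il})+R},
\end{equation}
where $R$ is the number of earlier levels whose first entry is neither $i$ nor $l$.

\begin{Lemma}\label{one}
Suppose that $\chi_j$ is defined and that the $N$th level exists and has value $\rho_0$.
\begin{enumerate}
\item[$(a)$] $h_N\to h_*-4\rho_0^2$ as $k\to1$, locally uniformly in $t$. Eigenvalues whose index is not that of a level have real part at least $h_*-o(1)$.
\item[$(b)$] If the level is isolated, then for $k$ near $1$ the eigenvalue $h_N$ is real and $\chi_j(N)=\hat\chi_j(N)$.
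\item[$(c)$] If $t$ is regular and all eigenvalues are real for $k$ near $1$, then $\chi_j(N)=\hat\chi_j(N)$ whether or not the level is isolated.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\rho$ range over a compact subset of $\{\Re\rho>0,\ 2\rho\notin\Z\}$. In the strip $0<\Re u<K$, the monodromy for $u\mapsto u+2{\rm i}K'$ tends to that of \eqref{limeq}, whose eigenvalues ${\rm e}^{\pm2\pi{\rm i}\rho}$ are distinct. So for $k$ near $1$ there are solutions
\[
\Phi_\pm={\rm e}^{\pm\pi\sigma u/K'}f_\pm(u),\qquad \sigma\to\rho,\qquad \Phi_\pm\to\Psi_\pm,
\]
where $f_\pm$ have period $2{\rm i}K'$ and mean value $1$. The exponent $\sigma$ and the solutions are analytic in $\rho$, and real for real $\rho$ and $u$.

The mean value is the same on all vertical lines of the strip, so the same description applies after the reflection $u\mapsto K-u$. With $\varepsilon={\rm e}^{-\pi K/K'}\to0$ we obtain
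\[
w_0=\beta_0\Phi_++\alpha_0\Phi_-,\qquad w_1=\varepsilon^{-\sigma}\beta_1\Phi_-+\varepsilon^{\sigma}\alpha_1\Phi_+,
\]
where $\beta_i\to G_i(\rho)$ and $\alpha_i\to G_i(-\rho)$. The Wronskian is
\begin{equation}\label{wr}
W(w_1,w_0)=W(\Phi_-,\Phi_+)\,\varepsilon^{-\sigma}\big(\beta_0\beta_1-\varepsilon^{2\sigma}\alpha_0\alpha_1\big),
\end{equation}
and at an eigenvalue
\begin{equation}\label{kappa}
\kappa\beta_1=\varepsilon^\sigma\alpha_0 .
\end{equation}

(a) On closed contours in $\Re\rho>0$ avoiding $\frac12\Z$, we have $\varepsilon^\sigma W(w_1,w_0)\to4\rho G_0G_1$, locally uniformly in $t$. The factor $\varepsilon^\sigma$ has winding number zero. Now apply the argument principle and the uniform bound in Lemma~\ref{matrix}(a).

(b) By (a) the eigenvalue is alone in a disk with real center, so it is real. Arrange $s_1=t_i$, $s_2=t_l$, and first let $2\rho_0\notin\Z$. Then
\[
G_0(-\rho_0)=4^{\rho_0}\frac{(-2\rho_0-n)_n}{\Gamma(t_{il}+n)}
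\]
has sign $(-1)^{\max(n,p_{il})}$, and $G_1(\rho_0)$ has sign $(-1)^R$. So \eqref{kappa} gives the claim. If $2\rho_0\in\Z$, add a small positive constant to all components of $t$. This does not change \eqref{hat}. By the uniformity in (a), the eigenvalue stays real during the change, so $\chi_j(N)$ does not change either.

(c) Suppose that $\ell\ge2$ levels have the value $\rho_0$. Regularity implies that $2\rho_0\notin\Z$ and $G_0(-\rho_0)G_1(-\rho_0)\ne0$. For $k$ near $1$ we can use $\sigma$ in place of $\rho$ as a coordinate near $\rho_0$.

We claim that all zeros of $\beta_0$ near $\rho_0$ lie exactly at $\sigma=\rho_0$. In the $x$-plane a vertical period becomes a loop separating $0,\infty$ from $1,k^{-2}$. The solution $w_0$ is an eigenvector of the local monodromy at $0$. If $\beta_0=0$, it is also an eigenvector for the loop, hence for the local monodromy at $\infty$. Then ${\rm e}^{-2\pi{\rm i}\sigma}$ is a product of local multipliers, so $\sigma$ lies in a closed discrete set independent of $h$ and $k$. Since these zeros tend to $\rho_0$, the claim follows. The same holds for $\beta_1$.

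By \eqref{wr}, the eigenvalue equation near $\rho_0$ is therefore
\[
(\sigma-\rho_0)^\ell=\varepsilon^{2\sigma}U_k(\sigma),
\]
where $U_k$ converges uniformly to an analytic function $U$ with $U(\rho_0)\ne0$. After substituting $\sigma=\rho_0+\varepsilon^{2\rho_0/\ell}\zeta$, the equation tends to $\zeta^\ell=U(\rho_0)$. By Hurwitz's theorem, all $\ell$ eigenvalues can be real only if $\ell=2$, with $\sigma>\rho_0$ at the smaller eigenvalue and $\sigma<\rho_0$ at the larger. At each of them $\beta_1$ has the sign of $G_1(\sigma)$. If we arrange $s$ for the corresponding level as in (b), this sign is $(-1)^R$, and \eqref{kappa} again gives the claim.
\end{proof}

\section{Non-real eigenvalues}\label{N}

\begin{Theorem}\label{nec}
If $t$ is regular and satisfies {\rm(I)} or {\rm(II)}, then there is a non-real eigenvalue for some $k\in(0,1)$.
\end{Theorem}

\begin{proof}
Suppose not. Then $\chi_j(N)$ is independent of $k\in[0,1)$. It is given by Lemma~\ref{zero} and, whenever the $N$th level exists, also by \eqref{hat}.

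Assume (II). Since $0\notin I_1$, rule (A) applies with $N=N_1+1$. By \eqref{conds}, all three signs change from $N_1$ to $N_1+1$. There are at least $p_{12}$ levels with first entry $1$ or $2$, and $(3,0)$ is a level. As $p_{12}+1\ge N_1+2$, the levels numbered $N_1$ and $N_1+1$ exist. Choose distinct indices $i,l$ with $t_i,t_l<0$ that include the first entries of both. Every level $(i,n)$ or $(l,n)$ has $n<p_{il}$. So for the splitting that pairs $i$ with $l$, formula \eqref{hat} gives the same sign at both levels. This is a contradiction.

Assume (I). Then $t_2<0$. The level $(2,0)$ has number $r=\lfloor t_2-t_1\rfloor+1$ and is preceded by $(1,0),\dots,(1,r-1)$. Also
\[
p_{13}-p_{23}\in\{r-1,r\},\qquad N_2=p_{13}-p_{23}+q_2\ge r.
\]
The two formulas for $\chi_2(r)$ give $(-1)^{p_{13}}=(-1)^{p_{24}+r}$. Thus $N_2-r$ is even.

Suppose that $N_2\ge r+2$. Then $q_2\ge2$, so $t_{23}<-1$ and
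\[
\min(t_1+r,t_3)\le\tfrac12(t_{23}+1)<0 .
\]
Hence the level numbered $r+1$ exists, and it is $(1,r)$ or $(3,0)$. Since $r\le p_{13}$, formula \eqref{hat} gives $\chi_2(r+1)=(-1)^{p_{13}+1}$ in both cases. Lemma~\ref{zero} gives the opposite sign.

Therefore $N_2=r$, which forces $q_2=1$ and $p_{13}-p_{23}=r-1$. Put
\[
N=p_{14}-p_{23}+1=r-q_1 .
\]
From $p_{14}\ge p_{24}=p_{23}-1\ge0$ and $q_1\ge1$ we get $0\le N\le\min(p_{14},r-1)$. The $N$th level is $(1,N)$, and \eqref{hat} gives $\chi_3(N)=(-1)^{p_{14}}$. But either $N=N_3+1$ and $\max I_3=p_{14}$, or $N=0$ and $\max I_3=p_{14}+1$. In both cases Lemma~\ref{zero} gives $\chi_3(N)=(-1)^{p_{14}+1}$, a contradiction.
\end{proof}

\section{Heun polynomials}\label{P}

Condition (II) implies regularity. It remains to treat points that satisfy (I) and are not regular.

If $s_{13}=-m$, then $\cH$ preserves the polynomials of degree at most $m$, also for $k=1$. Let $s_{12}\notin\{0,-1,\dots,1-m\}$. By \eqref{sub} and \eqref{limw}, the eigenvalues and eigenpolynomials at $k=1$ are
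\begin{equation}\label{poly}
h=h_*-4(s_1+l)^2,\qquad y=(1-x)^{m-l}F(-l,s_2-s_1-l;s_{12};x),
\end{equation}
for $l=0,\dots,m$. These eigenvalues are distinct for generic $s_1$. By continuity the list always gives the correct multiplicities.

\begin{Lemma}\label{wall}
Suppose that {\rm(I)} holds, $t_{12}=-m\in-\N_0$, and no other $t_{il}$ lies in $-\N_0$. Then there is a non-real eigenvalue for some $k$.
\end{Lemma}

\begin{proof}
Suppose not. The signs $\chi_2,\chi_3$ are defined. A level with first entry $1$ or $2$ cannot have the same value as one with first entry $3$ or $4$, since this would put another $t_{il}$ in $-\N_0$. Also $t_3<t_4$. If $t_2-t_1\notin\Z$, all levels used in the proof of Theorem~\ref{nec} for (I) are therefore isolated. That proof uses only $\chi_2$ and $\chi_3$, so it applies by Lemma~\ref{one}(b).

Now let $g=t_2-t_1\in\N_0$. The levels $(1,g)$ and $(2,0)$ have numbers $g$ and $g+1$ and the common value $\rho_0=-t_2$. We have $N_2=g+q_2\ge g+1$, so $\chi_2(g)=\chi_2(g+1)$ by Lemma~\ref{zero}.

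Let $q_2$ be even. Replace $t_1$ by $t_1'$, where $(t_1',k)$ ranges over a small rectangle $[t_1-\delta,t_1]\times[1-\delta,1)$. By Lemma~\ref{one}(a), a fixed disk with real center contains exactly the eigenvalues $h_g,h_{g+1}$. The property that they are real with opposite signs $\chi_2$ is both open and closed in the rectangle. By Lemma~\ref{one}(b) it holds for fixed $t_1'<t_1$ and $k$ near $1$, where the signs are $(-1)^{p_{13}}$ and $(-1)^{p_{24}+g+1}$. So it holds for $t_1'=t_1$, a contradiction.

Let $q_2$ be odd. Take $s=(t_1,t_3,t_2,t_4)$ and put $M=2\rho_0=m-g\in\N$. By \eqref{poly} there are eigenvalues with polynomial $y$ for which $\rho\to\rho_0$ as $k\to1$. For these, \eqref{sub} shows that $w_0(u+2{\rm i}K')={\rm e}^{-2\pi{\rm i}t_2}w_0(u)=\pm w_0(u)$ in the strip $0<\Re u<K$. For $w=w_0$ or $w_1$ put
\[
Q(w)=\frac1{\rm i}\int_{u_0}^{u_0+2{\rm i}K'}\frac{{\rm d}u}{w(u)^2}.
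\]
The integrand has no residues, because $w''=0$ at zeros of $w$. Hence $Q$ is independent of $u_0$ and of the path, and $Q(w_1)=\kappa^2Q(w_0)$.

At $\rho=\rho_0$ the series in \eqref{limw} terminates, so $w_0$ tends to a nonzero real multiple of $\Psi_-$. For $2\rho\notin\Z$, the identity $W(\Psi_-,\Psi_+)=4\rho$ gives
\[
4\rho\int_{u_0}^{u_0+{\rm i}\pi}\frac{{\rm d}u}{\Psi_-^2}=\big({\rm e}^{4\pi{\rm i}\rho}-1\big)\frac{\Psi_+(u_0)}{\Psi_-(u_0)}.
\]
As $2\rho\to M$, the series for $\Psi_+$ shows that
\[
(M-2\rho)\frac{\Psi_+}{\Psi_-}\to\frac{4^M(s_1-\rho_0)_M(s_2-\rho_0)_M}{M!\,(1-M)_{M-1}}.
\]
Thus $Q(w_0)$ tends to a positive multiple of $(-1)^M(s_1-\rho_0)_M(s_2-\rho_0)_M$. By reflection, the same holds for $Q(w_1)$ with $s_3,s_4$. Consequently $\kappa^2$ has a nonzero limit with the sign of
\[
(-m)_M\,(-M)_M\,(t_{23})_M\,(t_{24})_M .
\]
The first two factors have sign $(-1)^M$. Since $t_{23}+M=t_3-t_2>0$, the last two have signs $(-1)^{p_{23}}$ and $(-1)^{p_{24}}$. The limit is therefore negative, which is impossible for real $\kappa$.
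\end{proof}

We now turn to the finite block in Lemma~\ref{matrix}(c). Write
\begin{equation}\label{abc}
s=\big({-}\tfrac m2-a,\ -\tfrac m2+a,\ \tfrac12+b-c,\ \tfrac12+b+c\big),
\end{equation}
and let $E_m(a,b,c;k)$ be the set of eigenvalues of this block. Since $A_{m,m+1}=0$, they are the values of $h$ for which \eqref{darboux} has no logarithmic solution at $u=0$. Here
\[
\nu_0=-m-\tfrac32,\qquad \nu_1+\tfrac12=2b,\qquad \nu_2+\tfrac12=-2c,\qquad \nu_3+\tfrac12=-2a .
\]
Hence $E_m$ is even in each of $a,b,c$. Jacobi's imaginary transformation $u\mapsto{\rm i}u$ replaces $k$ by $k'=\sqrt{1-k^2}$ and $h$ by $h_*-h$, and it exchanges $\nu_1$ with $\nu_3$. Therefore
\begin{equation}\label{dual}
E_m(a,b,c;k)=h_*-E_m(b,a,c;k').
\end{equation}
Let $X=\{n-\frac12(m+1)\colon n=1,\dots,m\}$, so that $X=-X$. For $\xi=n-\frac12(m+1)$, the numbers $n-1+s_{il}$ with $i\le2<l$ are $\xi\pm a+b\pm c$.

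\begin{Lemma}\label{block}
Suppose that none of the numbers $\pm a\pm b\pm c$ lies in $X$, and that each of the inequalities $|\xi+a+b|<c$ and $|\xi-a+b|<c$ has a solution in $X$. Then $E_m(a,b,c;k)\not\subset\R$ for some $k\in(0,1)$.
\end{Lemma}

\begin{proof}
By evenness and \eqref{dual} we may assume $0\le a\le b$.

\emph{Case 1: $c<b-a+\frac12(m+1)$.} Then \eqref{abc} is in increasing order with $s_2<s_3$, and it satisfies the hypotheses of Lemma~\ref{wall}. So there is a non-real eigenvalue for some $k$. The three numbers $s_2+m+1,s_3,s_4$ have positive pairwise sums. If we put them first, the matrix $J$ of the shifted problem in Lemma~\ref{matrix}(c) is symmetric. Hence the non-real eigenvalue lies in $E_m$.

In the other cases we use the arrangement $(s_2,s_3,s_1,s_4)$, which has the same $d(n)$ and $e_n$. Then $E_m$ is the spectrum of $4\cH$ on polynomials of degree at most $m$, and
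\[
d(n)=\big(n-\tfrac m2+b\big)^2+k^2\big(n-\tfrac m2-c\big)^2 .
\]
By \eqref{poly}, the eigenvalues of $\cH$ at $k=1$ are $\frac14h_*-(l-\frac m2+a)^2$, $l=0,\dots,m$.

\emph{Case 2: $c>a+b+\frac12(m-1)$.} Let $S$ be the mean of the squares of the $m+1$ eigenvalues of $\cH$ minus the square of their mean. If they are real, then $S\ge0$. For the numbers $(n-\frac m2+b)^2$, $n=0,\dots,m$, the same quantity is $\gamma(b^2+\omega)$, where
\[
\gamma=\tfrac13m(m+2),\qquad \omega=\tfrac1{60}(m-1)(m+3).
\]
Taking traces shows that $S$ is a quadratic polynomial in $k^2$ with leading coefficient $\gamma(c^2+\omega)$. Its values at $k=0$ and $k=1$ are $\gamma(b^2+\omega)$ and $\gamma(a^2+\omega)$. Therefore
\[
S=\gamma k^2k'^2\left(\frac{b^2+\omega}{k^2}+\frac{a^2+\omega}{k'^2}-c^2-\omega\right).
\]
The infimum of the bracket over $k\in(0,1)$ is
\[
\big(\sqrt{a^2+\omega}+\sqrt{b^2+\omega}\big)^2-c^2-\omega\le\big(a+b+\sqrt{3\omega}\big)^2-c^2 .
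\]
This is negative, because $3\omega\le\frac14(m-1)^2$ for all $m\in\N$.

\emph{Case 3: $b-a+\frac12(m+1)\le c<a+b+\frac12(m-1)$.} Here $b\ge a>\frac12$. By hypothesis $c>a+b-\frac12(m-1)$, so $m\ge2$. Suppose that the eigenvalues are always real. For $0<k\le1$ the off-diagonal entries of the block do not vanish. So each eigenvalue $\lambda$ of $\cH$ has a unique eigenpolynomial with $y(0)=1$, and its coefficient of $x^m$ is nonzero. This coefficient is a constant multiple of $D_m(\lambda)$, where $D_n$ is the leading principal minor of order $n$ of $A-\lambda$. Along each ordered eigenvalue its sign is independent of $k$. We compare these signs for the two largest eigenvalues.

As $k\to0$, these two tend to the simple eigenvalues $d(m)$ and $d(m-1)$. At the first, $D_m$ has sign $(-1)^m$. At the second, $(d(m)-\lambda)D_m=k^2e_mD_{m-1}$, and
\[
e_m=m\big(a^2-(\tfrac12(m-1)+b-c)^2\big)>0 .
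\]
So there $D_m$ has sign $(-1)^{m-1}$, and the two signs differ.

At $k=1$, the two largest eigenvalues have indices $l-1$ and $l$ in \eqref{poly}, where $\xi=l-\frac12(m+1)$ is a point of $X$ nearest to $-a$. The quotient of the leading coefficients of the two polynomials is
\[
\frac{c-b+a+\xi}{c-b-a-\xi}.
\]
The numerator is positive. If $\xi=\min X$, the denominator is positive by hypothesis. Otherwise $a+\xi\le\frac12$ and $a<\frac12(m-1)$, so $c-b>1$ and the denominator is again positive. Thus the two signs agree, a contradiction.
\end{proof}

\begin{Theorem}\label{main}
Let $\nu_0,\nu_1,\nu_2,\nu_3\in\R$. All eigenvalues are real for every $k\in(0,1)$ if and only if neither {\rm(I)} nor {\rm(II)} holds. In that case they are also simple, provided that $t$ is regular.
\end{Theorem}

\begin{proof}
By Theorems~\ref{suff} and~\ref{nec}, we need only find a non-real eigenvalue when (I) holds and $t$ is not regular. We use induction on the number of triples $(i,l,n)$ with $i<l$, $n\in\N_0$ and $t_{il}+n\le0$.

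Suppose first that $t_{i4}=-m\in-\N_0$ for some $i\le3$. Add $m+1$ to $t_i$ and $t_4$. This lowers the number of triples, and by Lemma~\ref{matrix} the new eigenvalues are among the old ones. So it suffices to check that (I) still holds.
\begin{itemize}
\item If $i=3$, both intervals in (I) lie to the left of $-m$, and both are translated by $m+1$.
\item If $i=2$, both intervals again lie to the left of $-m$. The new first interval contains the old one translated by $m+1$. The new second interval contains $0$, because $t_{23}+m+1<0$.
\item If $i=1$, then $t_{13}+m+1<0$. The three smaller new parameters have negative pairwise sums, and their sums with the largest are positive. Both new intervals contain $0$.
\end{itemize}

Otherwise let $t_{ij}=-m$, with $i<j\le3$, be the largest sum lying in $-\N_0$, and let $\{i,j,l\}=\{1,2,3\}$. No sum lies in $\{0,-1,\dots,1-m\}$. Each of $(t_{il},t_{i4})$ and $(t_{jl},t_{j4})$ contains an interval of (I) that lies to the right of $t_{ij}$. So each contains a point of $\{0,-1,\dots,1-m\}$. For $s=(t_i,t_j,t_l,t_4)$, written in the form \eqref{abc}, these are the hypotheses of Lemma~\ref{block}. That lemma and Lemma~\ref{matrix}(c) complete the proof.
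\end{proof}

\section{Comparison of eigenvalues and zeros}\label{C}

We fix $\nu_2,\nu_3$ and write $h_N(\nu_0,\nu_1)$ for the eigenvalues. At $k=0$ they are the numbers $(2n+\nu_0+\nu_1+2)^2$, $n\in\N_0$. We call $h$ a Floquet eigenvalue with exponent $\mu$ if \eqref{darboux} has a nontrivial solution in $0<\Im u<K'$ with $w(u+2K)={\rm e}^{{\rm i}\pi\mu}w(u)$.

\begin{Theorem}\label{floquet}
The Floquet eigenvalues with exponent $\nu_0+\nu_1$ are the numbers $h_N(\nu_0,\nu_1)$ and $h_N(-\nu_0-1,-\nu_1-1)$, $N\in\N_0$. They are all real for every $k$ if and only if neither $s$ nor $(1-s_1,\dots,1-s_4)$ satisfies {\rm(I)} or {\rm(II)}.
\end{Theorem}

\begin{proof}
A period of the line $\Im u=\frac12K'$ corresponds to the circle $|x|=1/k$, and Floquet multipliers occur in reciprocal pairs. By \eqref{sub}, the Floquet condition therefore asks for a solution $y$ that is single-valued in $1<|x|<k^{-2}$. So the Floquet eigenvalues are those of the matrix $4A$ extended to $n\in\Z$. This matrix is block triangular, since $A_{-1,0}=0$. After the substitution $n\mapsto-1-n$, its block with $n<0$ has the same diagonal and off-diagonal products as $A$ with parameters $1-s_i$. These parameters belong to the exponents $-\nu_j-1$. Now use the proof of Lemma~\ref{matrix}(b) and Theorem~\ref{main}.
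\end{proof}

\begin{Theorem}\label{compare}
\begin{enumerate}
\item[$(a)$] Let $\nu_0,\nu_1\notin\frac12+\Z$, and suppose that {\rm(I)} and {\rm(II)} fail for both $(\nu_0,\nu_1)$ and $(\nu_0,-\nu_1-1)$. Then the two sequences of eigenvalues never meet, and for every $k$ they are ordered as at $k=0$. The same holds with $(-\nu_0-1,\nu_1)$ in place of $(\nu_0,-\nu_1-1)$.
\item[$(b)$] If $\nu_2=\nu_3=0$ and $\nu_0+\nu_1\notin\Z$, then the two sequences in Theorem~{\rm\ref{floquet}} are real, never meet, and are ordered as at $k=0$.
\item[$(c)$] Suppose that {\rm(I)} and {\rm(II)} fail and $s_{12},s_{34}\notin-\N_0$. Then the eigenfunction of $h_N$ has as many zeros in $(0,K)$ as the Jacobi polynomial $F(-n_N,n_N+T-1;s_{12};x)$ has in $(0,1)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) The eigenvalues are real and continuous in $k\in[0,1)$. At a common eigenvalue, $w_0$ would be a multiple of two independent Frobenius solutions at $K$. The last statement follows by reflection.

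(b) Now $V$ is real and free of poles on $\Im u=K'$, and the Floquet problem can be moved to this line. There it is self-adjoint, with simple eigenvalues because $\mu\notin\Z$. A common eigenvalue of the two blocks would be multiple. The two sequences are also disjoint at $k=0$, so continuity gives the order.

(c) The real function $y$, normalized by $y(0)=1$, depends continuously on $k\in[0,1)$. It does not vanish at $x=1$, and its zeros in $(0,1)$ are simple. Hence their number is constant.
\end{proof}

For $\nu_1\in\{-1,0\}$ and $\nu_2=\nu_3=0$, and apart from the exceptional values of $\nu_0$, these statements reduce to Theorems~5.2--5.4 and~8.1 of \cite{V}. We make no claim about the relative order of the two sequences in Theorem~\ref{floquet} for general $\nu_2,\nu_3$.

\begin{thebibliography}{9}
\bibitem{CFL} Chen Z., Fu E., Lin C.-S., A necessary and sufficient condition for the Darboux--Treibich--Verdier potential with its spectrum contained in $\R$, arXiv:2001.11244.
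\bibitem{CKLT} Chen Z., Kuo T.-J., Lin C.-S., Takemura K., Real-root property of the spectral polynomial of the Treibich--Verdier potential and related problems, arXiv:1610.02216.
\bibitem{EGT} Eremenko A., Gabrielov A., Tarasov V., Metrics with four conic singularities and spherical quadrilaterals, arXiv:1409.1529.
\bibitem{GLR} Gohberg I., Lancaster P., Rodman L., Indefinite linear algebra and applications, Birkh\"auser, Basel, 2005.
\bibitem{DLMF} Olver F.W.J., Lozier D.W., Boisvert R.F., Clark C.W. (Editors), NIST handbook of mathematical functions, Cambridge University Press, Cambridge, 2010.
\bibitem{P} Perron O., \"Uber Summengleichungen und Poincar\'esche Differenzengleichungen, \emph{Math. Ann.} \textbf{84} (1921), 1--15.
\bibitem{R} Ruijsenaars S.N.M., Hilbert--Schmidt operators vs.\ integrable systems of elliptic Calogero--Moser type. III. The Heun case, \emph{SIGMA} \textbf{5} (2009), 049, arXiv:0904.3250.
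\bibitem{V} Volkmer H., Eigenvalue problems for Lam\'e's differential equation, \emph{SIGMA} \textbf{14} (2018), 131, arXiv:1808.04877.
\end{thebibliography}

\end{document}
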